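\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Pt}{\mathcal P_2(\R^d)}
\newcommand{\F}{\mathcal F_\nu}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\Ent}{\mathcal H}
\newcommand{\MMD}{\operatorname{MMD}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm d}

\title{Wasserstein Gradient Flows of MMD Functionals with Distance Kernel:
Convergence in the Plane and Stable Spurious Equilibria in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether the Wasserstein gradient flow of the squared maximum mean discrepancy (MMD) with kernel $K(z)=-|z|^q$ on $\R^d$ converges to its target. For $d=q=1$ this follows from geodesic convexity. Beyond this case, convergence was known only under additional bounds on the whole trajectory. We prove that no such bounds are needed if $2<d+q\le 3$, which includes the negative distance kernel in the plane. The result holds for initial measures of finite entropy and possibly singular targets of finite Riesz energy, both with finite second moments. For the negative distance kernel in every dimension $d\ge 9$, we prove that convergence fails on an open set of data containing smooth, strictly positive densities. These flows are trapped near a stable equilibrium supported on five spheres.
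\end{abstract}

\section{Introduction}

Wasserstein gradient flows of the maximum mean discrepancy transport a probability measure towards a target $\nu$, and their particle versions are used in sampling and generative modeling \cite{AKSG,HWAH}. A popular choice is the negative distance kernel $K(z)=-|z|$. More generally, let $K(z)=-|z|^q$ with $0<q<2$. The functional $\F\coloneqq\MMD^2(\cdot,\nu)$ vanishes only at $\nu$, and its flow is governed by
\begin{equation}\label{eq:flow}
\partial_t\gamma_t=\nabla\cdot(\gamma_t\nabla u_{\gamma_t}),\qquad u_\mu\coloneqq K*(\mu-\nu),\qquad \gamma_0=\mu_0 .
\end{equation}
The basic question is whether $\gamma_t$ converges to $\nu$.

For $d=q=1$ the answer is complete. Duong, Stein, Beinert, Hertrich and Steidl \cite[Thm.~4.5]{DSBHS} identified the flow, for all $\mu_0,\nu\in\mathcal P_2(\R)$, with a subgradient flow of quantile functions. Here $\F$ is geodesically convex, so the flow is unique and $\F(\gamma_t)\to0$. Other power kernels on the line were studied in \cite{DFHM}.

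For $d\ge2$, the functional is not even semiconvex along geodesics \cite{HGBS}. Global convergence has been proved in related settings: for the Coulomb kernel \cite{BV,CCCF}, and for uniform targets on closed manifolds \cite{LR}. For more regular Riesz kernels on the torus, \cite{CCCF} gives convergence from data close to the target.

The closest work is that of Rosenzweig, Slep\v{c}ev and Wang \cite{RSW}. They prove that \eqref{eq:flow} is globally well posed for $d+q>2$ and densities in $L^p$, $p>d/(d+q-2)$. They also show, apart from some exceptional cases, that an \emph{absolutely continuous} critical point equals the target. This gives convergence provided that the $L^p$ norm and a moment of $\gamma_t$ stay bounded for all times, and they ask whether such bounds hold. The obstacle is that singular critical points exist. Desai, Liu, Roplekar and Rosenzweig \cite{DLRR} obtain unconditional convergence after adding a jump term to \eqref{eq:flow}. For \eqref{eq:flow} itself with $d\ge2$, we know of no earlier unconditional convergence theorem and of no counterexample with smooth data.

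In this paper, we show that the answer depends on the dimension.
\begin{itemize}
\item Let $2<d+q\le3$, that is, $d=2$ and $q\le1$, or $d=1$ and $q>1$. If $\mu_0,\nu\in\Pt$, $\mu_0$ has finite entropy and $\iint|x-y|^{q-2}\d\nu\d\nu<\infty$, then a global flow exists and $\MMD(\gamma_t,\nu)\to0$ (Theorem~\ref{thm:conv}). This covers the solutions of \cite{RSW} with finite second moments.
\item Let $q=1$ and $d\ge9$. Then the flow does not converge to $\nu$ for a nonempty open set of pairs $(\mu_0,\nu)$, including smooth and strictly positive ones (Theorem~\ref{thm:trap}).
\end{itemize}
We do not settle the dimensions $3\le d\le 8$ for $q=1$, and we give no rate of convergence.

For the first result, we use the entropy to bound a Riesz energy of $\gamma_t$ in time average. The use of entropy as an auxiliary functional for diffusion-free MMD flows appears in \cite{LR} for uniform targets. The main new step is that, for $d+q\le3$, \emph{every} critical point of finite Riesz energy equals the target, whether it is singular or not. This range is sharp. A second moment identity then upgrades subsequential convergence to convergence in MMD, an idea also used in \cite{DLRR}. For the second result, we place $\mu_0$ and $\nu$ near a tight cluster of spheres, where the potential $u_\mu$ is close to a quartic polynomial in two variables. This is akin to the flat limit of radial basis functions \cite{DF}.

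\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} collects properties of the MMD and of Riesz energies. In Section~\ref{sec:flows}, we introduce the flows and derive estimates for their time averages. Critical points are classified in Section~\ref{sec:crit}, and convergence is proved in Section~\ref{sec:conv}. Section~\ref{sec:trap} contains the counterexample. Two auxiliary proofs are deferred to the appendix.

\section{MMD Functionals and Riesz Energies}\label{sec:prelim}

Throughout, $0<q<2$, $d+q>2$ and $\alpha\coloneqq2-q\in(0,d)$. We set $\nabla K(0)\coloneqq0$, write $G_\eps$ for the centered Gaussian density with covariance $\eps\,\mathrm{Id}$, and denote positive constants by $c,C$. For probability measures $\mu,\nu$ on $\R^d$, let
\[
\MMD^2(\mu,\nu)\coloneqq c_{d,q}\int\frac{|\hat\mu-\hat\nu|^2}{|\xi|^{d+q}}\d\xi
=\frac12\iint K(x-y)\d(\mu-\nu)(x)\d(\mu-\nu)(y),
\]
where the second equality holds if the $q$-th moments are finite \cite{SR}. By the first expression, $\MMD$ satisfies the triangle inequality and is narrowly lower semicontinuous (lsc). The Cauchy--Schwarz inequality gives
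\begin{equation}\label{eq:test}
\Big|\int f\d(\mu-\nu)\Big|\le C_f\MMD(\mu,\nu),\qquad f\in C_c^\infty(\R^d),
\end{equation}
so convergence in MMD implies narrow convergence. Applying the same inequality on $\{|\xi|\le1\}$ to $|x|^\theta=c\int(1-\cos x\cdot\xi)|\xi|^{-d-\theta}\d\xi$, we get for fixed $\nu\in\Pt$ that
\begin{equation}\label{eq:moment}
\int|x|^\theta\d\mu\le C\big(1+\MMD(\mu,\nu)\big),\qquad 0<\theta<q/2,
\end{equation}
see also \cite{RSW}.

The \emph{Riesz potential} and the \emph{Riesz energy} of a finite positive measure $\mu$ are
\[
U^\mu(x)\coloneqq\int|x-y|^{-\alpha}\d\mu(y),\qquad \I(\mu)\coloneqq\int U^\mu\d\mu .
\]
The energy is narrowly lsc, measures of finite energy have no atoms, and $\int U^\mu\d\nu\le\I(\mu)^{1/2}\I(\nu)^{1/2}$, see \cite{La}. Note that $-\Delta K=\kappa|z|^{-\alpha}$ with $\kappa\coloneqq q(d+q-2)>0$.

Until Section~\ref{sec:trap}, we fix a target $\nu\in\Pt$ with $\I(\nu)<\infty$. There are $\beta>1$ and $0<\theta<q/2$ such that
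\begin{equation}\label{eq:key}
\big((1+|x|)\,|\nabla K(x-y)|\big)^\beta\le C\big((1+|x|^2)(1+|y|^\theta)+|x-y|^{-\alpha}\big).
\end{equation}
For $q>1$, this follows from the triangle inequality if $\beta q\le2$ and $\beta(q-1)\le\theta$. For $q\le1$, it follows from Young's inequality if $\beta<2$ and $2\beta(1-q)/(2-\beta)\le\alpha$. All these conditions can be met with $\beta$ close to $1$.

Hence, if $\F(\mu)$ and $\I(\mu)$ are finite, then $\nabla u_\mu(x)\coloneqq\int\nabla K(x-y)\d(\mu-\nu)(y)$ converges absolutely for $(\mu+\nu)$-a.e.\ $x$, and we may define
\[
\D(\mu)\coloneqq\int|\nabla u_\mu|^2\d\mu,\qquad \B(\mu)\coloneqq\int x\cdot\nabla u_\mu\d\nu .
\]
By \eqref{eq:moment} and \eqref{eq:key}, on each sublevel set of $\F$ we have
\begin{equation}\label{eq:B}
|\B(\mu)|\le C\big(1+\I(\mu)^{1/2}\big).
\end{equation}
We call $\mu$ a \emph{critical point} if $\D(\mu)=0$.

\begin{lemma}\label{lem:limit}
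Let probability measures $m_n$ on $\R^N$ converge narrowly to $m$, and let $O$ be an open set with $m(O)=1$. Suppose that $g_n\to g$ locally uniformly on $O$, that $g$ is continuous on $O$, and that $\sup_n\int|g_n|^\beta\d m_n<\infty$ for some $\beta>1$. Then $\int g_n\d m_n\to\int g\d m$.
\end{lemma}

\begin{proof}
For $\chi\in C_c(O;[0,1])$ we have $\int\chi g_n\d m_n\to\int\chi g\d m$, and likewise $\int\chi|g|^\beta\d m\le C$. By H\"older's inequality, $\limsup_n\int(1-\chi)|g_n|\d m_n\le C(\int(1-\chi)\d m)^{1-1/\beta}$. Now let $\chi\uparrow1_O$.
\end{proof}

\begin{lemma}\label{lem:compact}
Suppose that $\F(\mu_n)+\I(\mu_n)$ is bounded. Then a subsequence converges narrowly to a probability measure $\mu$ with $\F(\mu)+\I(\mu)<\infty$. Along it, $\D(\mu)\le\liminf_n\D(\mu_n)$ and $\B(\mu_n)\to\B(\mu)$.
\end{lemma}

\begin{proof}
The sequence is tight by \eqref{eq:moment}, and $\F$, $\I$ are lsc. Since $\mu$ has no atoms, the diagonal is a null set for $\mu\otimes\mu$ and $\mu\otimes\nu$. Lemma~\ref{lem:limit} and \eqref{eq:key} give $\B(\mu_n)\to\B(\mu)$ and $\int\varphi\cdot\nabla u_{\mu_n}\d\mu_n\to\int\varphi\cdot\nabla u_\mu\d\mu$ for $\varphi\in C_c(\R^d;\R^d)$. Finally, use $\D(\mu)=\sup_\varphi\int(2\varphi\cdot\nabla u_\mu-|\varphi|^2)\d\mu$.
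\end{proof}

\section{Flows of MMD with Finite Entropy}\label{sec:flows}

Let $\Ent(\mu)\coloneqq\int\mu\log\mu\d x$ if $\mu$ has a density, and $\Ent(\mu)\coloneqq\infty$ otherwise. Comparison with the density $ce^{-|x|}$ shows that
\begin{equation}\label{eq:entlow}
\Ent(\mu)\ge-C-\int|x|\d\mu .
\end{equation}
Formally, solutions of \eqref{eq:flow} satisfy $\frac{\mathrm d}{\mathrm dt}\F(\gamma_t)=-\D(\gamma_t)$ and
\begin{equation}\label{eq:formal}
\frac{\mathrm d}{\mathrm dt}\Ent(\gamma_t)=\int\Delta u_{\gamma_t}\d\gamma_t=\kappa\int(U^\nu-U^{\gamma_t})\d\gamma_t\le\frac\kappa2\big(\I(\nu)-\I(\gamma_t)\big).
\end{equation}
Let $\mu_0\in\Pt$ with $\Ent(\mu_0)<\infty$. We call a narrowly continuous curve $\gamma\colon[0,\infty)\to\Pt$ an \emph{admissible flow} if it solves \eqref{eq:flow} in the sense of distributions and, for all $0\le s\le t$,
\begin{align}
\F(\gamma_t)+\int_s^t\D(\gamma_r)\d r&\le\F(\gamma_s),\label{eq:E}\\
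\Ent(\gamma_t)+\frac\kappa2\int_0^t\I(\gamma_r)\d r&\le\Ent(\mu_0)+\frac\kappa2\,t\,\I(\nu).\label{eq:H}
\end{align}
By \eqref{eq:E} and \cite[Thm.~8.3.1]{AGS}, such a curve satisfies
\begin{equation}\label{eq:holder}
W_2^2(\gamma_s,\gamma_t)\le(t-s)\,\F(\mu_0).
\end{equation}

The well-posedness theorem of \cite{RSW} states that, for densities $\mu_0,\nu\in\Pt\cap L^p$ with $p>d/(d+q-2)$, equation \eqref{eq:flow} has a unique global weak solution in their solution class. Its velocity is continuous and Lipschitz in space, uniformly on bounded time intervals, and it satisfies the energy--dissipation identity. We call it the \emph{$L^p$ solution}. The next proposition is proved in the appendix.

\begin{proposition}\label{prop:exist}
For all $\mu_0,\nu\in\Pt$ with $\Ent(\mu_0)<\infty$ and $\I(\nu)<\infty$, there exists an admissible flow. Every $L^p$ solution is admissible.
\end{proposition}

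\begin{lemma}\label{lem:average}
Every admissible flow satisfies $\int_0^\infty\D(\gamma_t)\d t<\infty$ and
\[
\limsup_{T\to\infty}\frac1T\int_0^T\I(\gamma_t)\d t\le\I(\nu),\qquad
\limsup_{T\to\infty}\frac1T\int_0^T\big(q\F(\gamma_t)+\B(\gamma_t)\big)\d t\le0 .
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:E}. By \eqref{eq:entlow} and \eqref{eq:holder}, we have $\Ent(\gamma_T)\ge-C(1+\sqrt T)$, so \eqref{eq:H} gives the second one. For $\mu\in\Pt$ with $\I(\mu)<\infty$, symmetrization and $z\cdot\nabla K(z)=qK(z)$ yield
\[
\int x\cdot\nabla u_\mu\d(\mu-\nu)=q\F(\mu),
\]
where all integrals converge absolutely by \eqref{eq:key}. We test \eqref{eq:flow} with $|x|^2/2$, which is justified by a cutoff together with \eqref{eq:E} and \eqref{eq:holder}. This gives
\[
\int_0^T\big(q\F(\gamma_t)+\B(\gamma_t)\big)\d t=\frac12\int|x|^2\d(\mu_0-\gamma_T)\le\frac12\int|x|^2\d\mu_0 .\qedhere
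\]
\end{proof}

\section{Critical Points in Low Dimensions}\label{sec:crit}

In this section, we assume $2<d+q\le3$. Equivalently, $\sigma\coloneqq d-\alpha\in(0,1]$. Further, $\mu$ denotes a critical point with $\F(\mu)+\I(\mu)<\infty$. Its density need not exist.

The first lemma shows that $\mu$ is critical to second order. The reason is that the set where $\nabla u_\mu$ vanishes but its derivative does not is at most $(d-1)$-dimensional, and this is too small to carry a measure of finite energy.

\begin{lemma}\label{lem:second}
We have $U^\mu=U^\nu$ $\mu$-almost everywhere.
\end{lemma}

\begin{proof}
Let $\omega_r(x)\coloneqq\int_{|x-y|<r}|x-y|^{-\alpha}\d(\mu+\nu)(y)$. Since $U^{\mu+\nu}\in L^1(\mu)$, we have $\omega_r\to0$ as $r\downarrow0$, both $\mu$-a.e.\ and in $L^1(\mu)$. By Egorov's theorem, $\mu$ is exhausted by compact sets $A$ on which $\nabla u_\mu=0$ and $\omega_r\to0$ uniformly. On such a set, the symmetric matrix
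\[
H(x)\coloneqq\int D^2K(x-y)\d(\mu-\nu)(y)
\]
is continuous, being a uniform limit of smoothly truncated integrals. Its trace is $\kappa(U^\nu-U^\mu)$. It thus suffices to prove that $H=0$ $\mu$-a.e.\ on $A$.

For $z,z+h\ne0$ we have
\[
|\nabla K(z+h)-\nabla K(z)|\le C|h|\big(|z|^{-\alpha}+|z+h|^{-\alpha}\big).
\]
For $|z|\ge2|h|$ this is the mean value theorem, and otherwise it follows from $|\nabla K(z)|=q|z|\,|z|^{-\alpha}$. Let $x,x+h\in A$ and $2|h|\le r$. We split the integral for $H(x)h-\nabla u_\mu(x+h)+\nabla u_\mu(x)$ at $|x-y|=r$, using this bound inside and Taylor's formula outside. We obtain
\[
|H(x)h|\le C|h|\big(\sup\nolimits_A\omega_{2r}+|h|\,r^{-\alpha-1}\big).
\]
Hence $|H(x)h|=o(|h|)$, uniformly for $x,x+h\in A$.

Now let $x_0\in A$ with $H(x_0)\ne0$, and let $e$ be a unit eigenvector for a nonzero eigenvalue. By continuity of $H$, there is a ball $B$ around $x_0$ such that $|e\cdot(x-x')|\le\frac12|x-x'|$ for all $x,x'\in A\cap B$. So the projection onto $e^\perp$ is bi-Lipschitz on $A\cap B$. For $r\le1$, we can therefore partition $A\cap B$ into at most $Cr^{1-d}$ Borel sets of diameter less than $r$. By the Cauchy--Schwarz inequality,
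\[
\mu(A\cap B)^2\le Cr^{1-d}\,(\mu\otimes\mu)\big(\{|x-y|<r\}\big)\le Cr^{1-d+\alpha}\int\omega_r\d\mu .
\]
The right-hand side tends to zero because $\alpha\ge d-1$. Countably many such balls cover $\{x\in A:H(x)\ne0\}$.
\end{proof}

The first assertion of the next lemma is the classical domination principle, see \cite[Ch.~I]{La}. A short proof is included in the appendix.

\begin{lemma}\label{lem:dom}
Let $m,\lambda$ be finite positive measures with $\I(m)<\infty$ and $U^m\le U^\lambda$ $m$-a.e. Then $U^m\le U^\lambda$ Lebesgue-a.e., and $m(\R^d)\le\lambda(\R^d)$. If the masses agree and $\int|x|^\sigma\d m<\infty$, then $m=\lambda$.
\end{lemma}

\begin{proof}[Proof of the remaining assertions]
The function $f\coloneqq|\cdot|^{-\alpha}*G_1$ is smooth, bounded and maximal at $0$. Hence $0\le f(0)-f(x)\le C\min\{|x|^2,1\}\le C|x|^\sigma$. For $R>0$,
\[
0\le\int(U^\lambda-U^m)(x)\,G_1(x/R)\d x=R^\sigma\int f(y/R)\d(\lambda-m)(y).
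\]
Dividing by $R^\sigma$ and letting $R\to\infty$ gives the inequality between the masses. If they agree, the right-hand side is at most $\int R^\sigma(f(0)-f(y/R))\d m$, which tends to zero by dominated convergence. The middle term is nondecreasing in $R$. So $U^m=U^\lambda$ a.e., and thus $m=\lambda$.
\end{proof}

In the plane, the moment required in Lemma~\ref{lem:dom} does not follow from \eqref{eq:moment}. We obtain it from criticality.

\begin{lemma}\label{lem:tail}
If $d=2$, then $\mu(\{|x|>R\})\le CR^{-2}$ for all $R>0$.
\end{lemma}

\begin{proof}
Here $1\le\alpha<2$. For $x\ne0$ and $y\neq x$, let $\rho\coloneqq|x-y|/|x|$, let $\vartheta$ be the angle between $x$ and $x-y$, and set
\[
F_x(y)\coloneqq\rho^{-\alpha}\big(\rho^\alpha-\alpha\rho\cos\vartheta+\alpha-1\big).
\]
As a function of $y$, this is a linear combination of $1$, $x\cdot\nabla K(x-y)$ and $|x-y|^{-\alpha}$. By criticality and Lemma~\ref{lem:second}, we get $\int F_x\d\mu=\int F_x\d\nu$ for $\mu$-a.e.\ $x$.

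Bernoulli's inequality gives $F_x\ge0$, and $F_x(0)=0$. By smoothness and scaling, $F_x(y)\le C|y|^2/|x|^2$ for $|y|\le|x|/2$. For all other $y$, we use $F_x(y)\le C+C(\alpha-1)\rho^{-\alpha}$. Let $B$ be a ball of radius $R/8$ whose center has norm $R$, and let $\nu_R$ be the restriction of $\nu$ to $\{|y|\ge R/3\}$. Then $\nu_R(\R^2)\le CR^{-2}$, and for $\mu$-a.e.\ $x\in B$,
\begin{equation}\label{eq:tail}
\int_BF_x\d\mu\le CR^{-2}+C(\alpha-1)|x|^\alpha U^{\nu_R}(x).
\end{equation}

If $\alpha=1$, then $F_x(y)+F_y(x)\ge2-\big|x/|x|-y/|y|\big|\ge1$ for distinct $x,y\in B$. Integrating \eqref{eq:tail} over $B$ gives $\mu(B)^2\le CR^{-2}\mu(B)$.

If $\alpha>1$, then $F_x(y)\ge c\rho^{-\alpha}$ for $x,y\in B$, since $\rho\le2/7$ there. So \eqref{eq:tail} shows that $U^{\mu|_B}\le U^\lambda$ $\mu$-a.e.\ on $B$ with $\lambda\coloneqq C(R^{-2}\delta_0+\nu_R)$. Lemma~\ref{lem:dom} gives $\mu(B)\le\lambda(\R^2)$.

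In both cases $\mu(B)\le CR^{-2}$. Every dyadic annulus is covered by a bounded number of such balls, and summing over the annuli proves the claim.
\end{proof}

These three lemmas give the classification.

\begin{theorem}\label{thm:rigid}
Let $2<d+q\le3$ and $\nu\in\Pt$ with $\I(\nu)<\infty$. Then $\nu$ is the only critical point $\mu$ with $\F(\mu)+\I(\mu)<\infty$.
\end{theorem}

\begin{proof}
We have $\int|x|^\sigma\d\mu<\infty$. For $d=1$, this follows from \eqref{eq:moment}, since $\sigma=q-1<q/2$. For $d=2$, it follows from Lemma~\ref{lem:tail}. Now apply Lemmas~\ref{lem:second} and~\ref{lem:dom}.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:rigid} fails whenever $d+q>3$. In this case $\alpha<d-1$, so the uniform measure $\mu_R$ on the sphere $\{|x|=R\}$ has finite Riesz energy. Let $\nu$ be smooth, radial and compactly supported. Then $\F(\mu_R)=\F(\delta_0)-cR^q+O(R^2)$ as $R\downarrow0$, and $\F(\mu_R)\to\infty$ as $R\to\infty$ by \eqref{eq:moment}. By symmetry, a minimizing radius gives a critical point. For the energy distance, such shells are due to \cite{RSW}.
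\end{remark}

\section{Convergence to the Target}\label{sec:conv}

Combining the time averages of Lemma~\ref{lem:average} with Theorem~\ref{thm:rigid}, we arrive at our first main result.

\begin{theorem}\label{thm:conv}
Let $2<d+q\le3$, and let $\mu_0,\nu\in\Pt$ satisfy $\Ent(\mu_0)<\infty$ and $\I(\nu)<\infty$. Then an admissible flow exists, and every admissible flow satisfies
\[
\lim_{t\to\infty}\MMD(\gamma_t,\nu)=0 .
\]
In particular, $\gamma_t\to\nu$ narrowly. If $\mu_0,\nu\in\Pt\cap L^p$ with $p>d/(d+q-2)$, this applies to the unique $L^p$ solution.
\end{theorem}

\begin{proof}
Existence and the last assertion follow from Proposition~\ref{prop:exist}. By \eqref{eq:E}, $\F(\gamma_t)$ decreases to a limit $F_\infty\ge0$. Fix $\lambda>0$. By Lemma~\ref{lem:average}, for every $n\in\mathbb N$ the average of $q\F+\B+\lambda\I+n\D$ along the flow over $[0,T]$ has upper limit at most $\lambda\I(\nu)$ as $T\to\infty$. Hence there are times $t_n$ such that $\mu_n\coloneqq\gamma_{t_n}$ has finite Riesz energy and
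\begin{equation}\label{eq:select}
q\F(\mu_n)+\B(\mu_n)+\lambda\I(\mu_n)+n\D(\mu_n)\le\lambda\big(\I(\nu)+1\big).
\end{equation}
In view of \eqref{eq:B}, it follows that $\I(\mu_n)$ is bounded and $\D(\mu_n)\to0$. By Lemma~\ref{lem:compact}, a subsequence converges narrowly to a critical point $\mu$ with $\F(\mu)+\I(\mu)<\infty$. Theorem~\ref{thm:rigid} gives $\mu=\nu$, and so $\B(\mu_n)\to\B(\nu)=0$ along this subsequence. Now \eqref{eq:select} yields $qF_\infty\le\lambda(\I(\nu)+1)$. Since $\lambda>0$ was arbitrary, $F_\infty=0$.
\end{proof}

\begin{remark}
For the negative distance kernel in the plane, \cite{RSW} requires $\mu_0,\nu\in L^p$ with $p>2$, together with bounds along the whole trajectory. Theorem~\ref{thm:conv} needs no such bounds. It also allows all targets in $\mathcal P_2(\R^2)$ which have an $L^{4/3}$ density, or which satisfy $\nu(B(x,r))\le Cr^s$ for some $s>1$. We do not claim uniqueness of the flow for these more general data.
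\end{remark}

\section{Stable Spurious Equilibria in High Dimensions}\label{sec:trap}

From now on, $q=1$ and $d\ge9$. A critical point alone does not prevent convergence, since it may be unstable. We construct one whose potential has a strict well along its entire support.

\subsection{A Quartic Polynomial with Five Minima}

Let $\Pi_4$ be the space of real polynomials of degree at most four on $\R^2$. We identify $z=(X,Y)$ with $X+iY$, write the part of degree four of $h\in\Pi_4$ as $\sum_{j=0}^4h_jz^j\bar z^{4-j}$, and define the real bilinear form
\[
\langle g,h\rangle\coloneqq\sum_{j=0}^4\binom4j^{-2}g_j\overline{h_j}.
\]
The coefficients of $16Y^4$ and $16X^2Y^2$ are $(1,-4,6,-4,1)$ and $(-1,0,2,0,-1)$. Therefore
\begin{equation}\label{eq:sign}
\langle Y^4,X^2Y^2\rangle=-\tfrac5{768}<0 .
\end{equation}

\begin{lemma}\label{lem:octic}
Let $P\in\Pi_4$, and let $\eta$ be a finitely supported signed measure on $\R^2$ with $\int h\d\eta=\langle P,h\rangle$ for all $h\in\Pi_4$. Then $\int|z-z'|^8\d\eta(z')-P(z)$ is a polynomial of degree at most three.
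\end{lemma}

\begin{proof}
Expand $|z-z'|^8=(z-z')^4(\bar z-\bar z')^4$. The terms of degree greater than four in $z$ integrate to zero. Those of degree four give $\sum_j\binom4j^2z^j\bar z^{4-j}\int z'^{4-j}\bar z'^j\d\eta=\sum_jP_jz^j\bar z^{4-j}$.
\end{proof}

Counting the extrema of planar polynomials is a classical topic \cite{DKMRW}, and we claim no novelty for the number five below. What we need is the sign condition.

\begin{lemma}\label{lem:quartic}
There is $P\in\Pi_4$ with five nondegenerate local minima $\bar s_1,\dots,\bar s_5$ such that $\langle P,h\rangle<0$ for every nonzero, nonnegative $h\in\Pi_4$ vanishing at these points.
\end{lemma}

\begin{proof}
1. \emph{Four minima.} Let $f_0(x)\coloneqq\frac x5-\frac{x^3}{1500}+\frac{x^4}{200000}$ and $f(x)\coloneqq f_0(x)+\frac{2x}{1+x^2}$. Set
\[
p_0(x,y)\coloneqq(1+x^2)y^2-2(1-x)y+1+f_0(x)=(1+x^2)\Big(y-\frac{1-x}{1+x^2}\Big)^2+f(x).
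\]
The function
\[
\tfrac12f'(x)=\frac{1-x^2}{(1+x^2)^2}+\frac1{10}-\frac{x^2}{10^3}+\frac{x^3}{10^5}
\]
has alternating signs $-,+,\dots,-,+$ at $x=-20,-4,-2,0,2,4,20,200$. Its numerator has degree seven, so all its zeros are simple. Thus $p_0$ has nondegenerate local minima at the points $\big(x_j,\frac{1-x_j}{1+x_j^2}\big)$, where
\[
x_1\in(-20,-4),\quad x_2\in(-2,0),\quad x_3\in(2,4),\quad x_4\in(20,200).
\]

We claim that no nonzero polynomial $ay+b(x)$ with $\deg b\le2$ vanishes at these four points. Otherwise $a\ne0$, and $a(1-x)+b(x)(1+x^2)$ is a real multiple of $\prod_j(x-x_j)$. Inserting $x=i$ and using $\arg(i-x_j)=\frac\pi2+\arctan x_j$, we get $\sum_j\arctan x_j\equiv\frac{3\pi}4\pmod\pi$. This is impossible, since $\arctan x_1+\arctan x_4\in(0,\frac\pi4)$ and $\arctan x_2+\arctan x_3\in(0,\frac\pi2)$.

2. \emph{A fifth minimum.} Let $p_n\coloneqq p_0+3n^{-5}y^4-4n^{-1}y^3$. For large $n$, this polynomial has four nondegenerate local minima converging to those of $p_0$. With $y=n^4w$,
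\[
p_n=n^{11}(3w^4-4w^3)+n^8(1+x^2)w^2+O(n^4).
\]
Hence $(n^{-8}\partial_xp_n,\,n^{-11}\partial_wp_n)\to(2xw^2,\,12w^2(w-1))$ locally in $C^1$. So there is a critical point with $(x,w)\to(0,1)$. There we have $\partial_x^2p_n\sim2n^8$, $\partial_w^2p_n\sim12n^{11}$ and $\partial_x\partial_wp_n=O(n^8)$, so it is a nondegenerate local minimum.

3. \emph{The sign.} Let $Q$ be any quadratic polynomial with coefficient vector of norm one which vanishes at the five minima of $p_n$. Evaluating at the fifth one shows that the coefficient of $y^2$ is $O(n^{-4})$. The coefficient of $xy$ is bounded away from zero for large $n$, uniformly in $Q$. Otherwise a limit of such polynomials would contradict the claim in step~1.

Put $P(X,Y)\coloneqq p_n(X,n^3Y)$. Its part of degree four is $3n^7(Y^4+O(1/n))$. The quadratic part of $Q(X,n^3Y)$ is a nonzero multiple of $XY+O(1/n)$. By \eqref{eq:sign}, for fixed large $n$ we get $\langle P,\tilde Q^2\rangle<0$ for every nonzero quadratic polynomial $\tilde Q$ vanishing at the five minima of $P$. By Hilbert's theorem \cite{Hi}, every nonnegative $h\in\Pi_4$ is a sum of squares of quadratic polynomials. If $h$ vanishes at the five minima, then so does each of them.
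\end{proof}

\subsection{A Critical Point on Five Spheres}

For $z=(X,Y)$ with $X>-1$, let $m_z$ be the uniform probability measure on the seven-dimensional sphere
\[
\Sigma_z\coloneqq\{(x',x_9)\in\R^8\times\R:|x'|=1+X,\ x_9=Y\}\subset\R^9 .
\]
The potential $K*m_{z'}$ is constant on $\Sigma_z$, and we denote its value by $k(z,z')$.

\begin{lemma}\label{lem:kernel}
There are a function $k_0$, real analytic near $(0,0)$, and $c_0>0$ such that, with $\ell_\eps\coloneqq c_0\eps^8\log(1/\eps)$,
\begin{equation}\label{eq:expand}
k(\eps z,\eps z')=k_0(\eps z,\eps z')+\ell_\eps\big(|z-z'|^8+o(1)\big),\qquad\eps\downarrow0,
\end{equation}
in $C^2$ on bounded sets. The matrix $\Gamma\coloneqq(\partial_z^a\partial_{z'}^bk_0(0,0))_{1\le|a|,|b|\le3}$ is positive definite.
\end{lemma}

\begin{proof}
Let $r\coloneqq1+X$ and $r'\coloneqq1+X'$. Points of $\Sigma_z$ and $\Sigma_{z'}$ whose components in $\R^8$ enclose the angle $\vartheta$ have squared distance $|z-z'|^2+rr'w^2$, where $w=2\sin(\vartheta/2)$. The angle has density $c\sin^6\vartheta$. Hence
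\[
k(z,z')=-\sqrt{rr'}\,\Psi\Big(\frac{|z-z'|^2}{rr'}\Big),\qquad
\Psi(\tau)\coloneqq c\int_0^2(\tau+w^2)^{1/2}w^6\Big(1-\frac{w^2}4\Big)^{5/2}\d w .
\]
We have $\Psi\in C^3[0,\infty)$ and, as $\tau\downarrow0$,
\[
\Psi^{(4)}(\tau)=-\frac{15c}{16}\int_0^2(\tau+w^2)^{-7/2}w^6\Big(1-\frac{w^2}4\Big)^{5/2}\d w=-c_1\log\frac1\tau+O(1)
\]
with $c_1>0$. Let $\Psi_3$ be the cubic Taylor polynomial of $\Psi$ at $0$. By integration,
\[
(\Psi-\Psi_3)(\eps^2\tau)=-\tfrac{c_1}{12}\,\eps^8\log(1/\eps)\,\tau^4+O(\eps^8)
\]
in $C^3$ on bounded intervals of $\tau\ge0$. This proves \eqref{eq:expand}, where $k_0$ is defined like $k$ with $\Psi_3$ in place of $\Psi$.

Let $t=(t_a)_{1\le|a|\le3}$ be nonzero. Approximate the functional $f\mapsto\sum_at_a\partial^af(0)$ by finite differences with step $\eps$. These are signed measures $\eta_\eps$ of mass zero and total variation $O(\eps^{-3})$, supported in $\{|z|\le3\eps\}$. Since $\eps^{-6}\ell_\eps\to0$, we get $\iint k\d\eta_\eps\d\eta_\eps\to t^\top\Gamma t$. Choose $f\in C_c^\infty(\R^9)$ depending only on $z$, with $\sum_at_a\partial^af(0)=1$. Applying \eqref{eq:test} to the normalized positive and negative parts of $\int m_z\d\eta_\eps(z)$ gives $|\int f\d\eta_\eps|^2\le C\iint k\d\eta_\eps\d\eta_\eps$. In the limit, $1\le C\,t^\top\Gamma t$.
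\end{proof}

\begin{proposition}\label{prop:wells}
For $d\ge9$, there are compactly supported probability measures $\mu_*\ne\nu_*$ on $\R^d$ without atoms and with the following properties. The measure $\mu_*$ is the average of the uniform measures on five disjoint seven-dimensional spheres $S_1,\dots,S_5$. The potential $u_*\coloneqq K*(\mu_*-\nu_*)$ is of class $C^2$. On each $S_i$, its gradient vanishes and its Hessian is positive definite in the directions normal to $S_i$.
\end{proposition}

\begin{proof}
1. \emph{Matching moments.} Take $P$ and $\bar s_i$ from Lemma~\ref{lem:quartic}, and consider
\[
\Lambda(h)\coloneqq\frac15\sum_{i=1}^5h(\bar s_i)-\langle P,h\rangle,\qquad h\in\Pi_4 .
\]
On the compact set of nonnegative $h$ of norm one, the first term is nonnegative and vanishes only where $\langle P,h\rangle<0$. After multiplying $P$ by a small positive constant, we therefore have $\Lambda>0$ on this set. The nonnegative polynomials form the dual of the convex cone generated by the point evaluations, so $\Lambda$ lies in the interior of the latter cone. Hence $\Lambda(h)=\sum_{j=1}^N\bar w_jh(y_j)$ with weights $\bar w_j>0$ and with points $y_j$ whose evaluations span the dual of $\Pi_4$. Fix a subspace $W\subset\R^N$ which the map $w\mapsto\sum_jw_j\delta_{y_j}$ sends bijectively onto this dual.

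Let $B_i$ be small disjoint closed discs around $\bar s_i$ on which $D^2P>0$. For $s\in\prod_iB_i$, we consider measures of the form
\begin{equation}\label{eq:ansatz}
\eta=\frac15\sum_{i=1}^5\delta_{s_i}-\sum_{j=1}^Nw_j\delta_{y_j},\qquad w\in\bar w+W .
\end{equation}
Exactly one of them, $\eta_s^0$, satisfies $\int h\d\eta_s^0=\langle P,h\rangle$ for all $h\in\Pi_4$. If the discs are small, its weights $w_j$ are bounded below by a positive constant. By Lemma~\ref{lem:octic},
\begin{equation}\label{eq:pi}
\int|z-z'|^8\d\eta_s^0(z')=P(z)-\pi_s(z)+\mathrm{const},
\end{equation}
where $\pi_s$ has degree at most three, $\pi_s(0)=0$, and $\pi_s$ depends continuously on $s$.

2. \emph{The analytic part of the kernel.} Since $\Gamma$ is invertible, the span of $1$ and the functions $\partial_z^ak_0(0,\cdot)$, $1\le|a|\le3$, has a basis
\[
e_b(z')=z'^b+O(|z'|^4),\qquad|b|\le3,\qquad e_0=1 .
\]
Here $z'^b$ denotes a real monomial in $X',Y'$. Let $g_b(z)$ be the Taylor coefficient of $z'^b$ in $k_0(z,z')-k_0(0,z')$, and write
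\begin{equation}\label{eq:split}
k_0(z,z')=k_0(0,z')+\sum_{|b|\le3}g_b(z)e_b(z')+R(z,z').
\end{equation}
By construction, $R=O(|z'|^4)$. For $|a|\le3$, the function $\partial_z^aR(0,\cdot)$ lies in the span of the $e_b$ and is $O(|z'|^4)$, so it vanishes. Hence $R(\eps z,\eps z')=O(\eps^8)$ in $C^2$ on bounded sets. Again by invertibility of $\Gamma$, the cubic Taylor polynomials of the $g_b$, $1\le|b|\le3$, form a basis of the polynomials of degree at most three that vanish at $0$.

3. \emph{Producing the quartic.} Put $t_0\coloneqq0$, and choose $t_b$, $1\le|b|\le3$, such that $\sum_bt_bg_b$ has the cubic Taylor polynomial $\ell_\eps\pi_s(\cdot/\eps)$. Then $t_b=O(\ell_\eps\eps^{-3})$, and
\begin{equation}\label{eq:cubic}
\sum_bt_bg_b(\eps z)=\ell_\eps\big(\pi_s(z)+O(\eps)\big).
\end{equation}
We impose on \eqref{eq:ansatz} the linear equations
\[
\int\eps^{-|b|}e_b(\eps z')\d\eta(z')=\eps^{-|b|}t_b\quad(|b|\le3),\qquad
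\int z'^b\d\eta(z')=\langle P,z^b\rangle\quad(|b|=4).
\]
Since $\eps^{-6}\ell_\eps\to0$, they converge as $\eps\downarrow0$ to the equations defining $\eta_s^0$, uniformly in $s$. For small $\eps$, they therefore have a unique solution $\eta_s^\eps$. It depends continuously on $s$, and its weights converge uniformly to those of $\eta_s^0$. In particular, the $w_j$ are positive, and they sum to one by the equation for $b=0$. Combining \eqref{eq:expand} and \eqref{eq:pi}--\eqref{eq:cubic}, we obtain
\[
V_s(z)\coloneqq\frac1{\ell_\eps}\int k(\eps z,\eps z')\d\eta_s^\eps(z')=\mathrm{const}+P(z)+o(1)
\]
in $C^2(\bigcup_iB_i)$, uniformly in $s$.

4. \emph{A fixed point.} Fix a small $\eps$. Then $D^2V_s>0$ on each $B_i$, and $V_s$ has a unique minimizer in $B_i$. It is an interior point and depends continuously on $s$. By Brouwer's theorem, there is an $s$ for which these minimizers are $s_1,\dots,s_5$. We set
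\[
S_i\coloneqq\Sigma_{\eps s_i},\qquad\mu_*\coloneqq\frac15\sum_im_{\eps s_i},\qquad\nu_*\coloneqq\sum_jw_jm_{\eps y_j}.
\]
Since $|D^2K(x)|\le C/|x|$ and the spheres have dimension seven, $u_*$ is of class $C^2$. On $\Sigma_{\eps z}$ it equals $\ell_\eps V_s(z)$. In particular, it is not zero, so $\mu_*\ne\nu_*$. This proves the claim for $d=9$.

5. \emph{Higher dimensions.} For $d>9$, we embed $\R^9$ into $\R^d$. On $\R^9$, the first and the mixed second derivatives of $u_*$ involving a new coordinate vanish. For $l>9$ and $x\in S_i$,
\[
\partial_l^2u_*(x)=-\int|x-y|^{-1}\d(\mu_*-\nu_*)(y)=\frac18\sum_{j=1}^9\partial_j^2u_*(x)>0 .\qedhere
\]
\end{proof}

\subsection{Stability}

The five wells of $u_*$ confine the flow, even after both the initial measure and the target are perturbed. This is our second main result.

\begin{theorem}\label{thm:trap}
Let $q=1$ and $d\ge9$, and let $\mu_*\ne\nu_*$ be as in Proposition~\ref{prop:wells}. For every $\rho>0$ there is $\delta>0$ with the following property. Let $\mu_0,\nu\in\Pt$ satisfy
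\[
\MMD(\mu_0,\mu_*)<\delta,\qquad\MMD(\nu,\nu_*)<\delta .
\]
Then every narrowly continuous distributional solution $\gamma\colon[0,\infty)\to\Pt$ of \eqref{eq:flow} with $\F(\gamma_t)\le\F(\mu_0)$ for all $t$ satisfies
\[
\MMD(\gamma_t,\mu_*)<\rho\qquad\text{for all }t\ge0 .
\]
In particular, for small $\eps>0$, the $L^p$ solution with $\mu_0=\mu_**G_\eps$ and $\nu=\nu_**G_\eps$ satisfies $\inf_t\F(\gamma_t)>0$, and $\nu$ is not a narrow limit point of it.
\end{theorem}

\begin{proof}
1. Let $c_i$ be the value of $u_*$ on $S_i$. For small $a>0$, let $O_i$ be the connected component of $\{u_*<c_i+3a\}$ containing $S_i$. By Proposition~\ref{prop:wells}, these sets are bounded and disjoint, and $u_*>c_i$ and $\nabla u_*\ne0$ on $O_i\setminus S_i$. Choose a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,a]$ and $\chi=0$ on $[2a,\infty)$. Put
\[
\psi_i\coloneqq1_{O_i}\,\chi(u_*-c_i)\in C^2_c(\R^d).
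\]
On the compact set $Z\coloneqq\bigcup_i\operatorname{supp}\nabla\psi_i$, we have $|\nabla u_*|\ge b$ for some $b>0$.

We may assume that $\rho$ is so small that
\begin{equation}\label{eq:close}
\MMD(\mu,\mu_*)\le\rho,\quad\MMD(\nu,\nu_*)\le\rho\quad\Longrightarrow\quad|\nabla u_\mu-\nabla u_*|\le b\ \text{ on }Z .
\end{equation}
Indeed, let $\mu_n\to\mu_*$ and $\nu_n\to\nu_*$ in MMD, and let $x_n\to x$. Since $\mu_*$ and $\nu_*$ have no atoms, Lemma~\ref{lem:limit} gives $\nabla K*(\mu_n-\nu_n)(x_n)\to\nabla u_*(x)$.

2. The velocity is bounded by $2$, so $\gamma$ is continuous in $W_2$. Since $\MMD^2\le W_1$, it is also continuous in MMD. Let $\delta<\rho$, and suppose that there is a first time $T$ with $\MMD(\gamma_T,\mu_*)=\rho$. By \eqref{eq:close}, for a.e.\ $t\le T$,
\[
\frac{\mathrm d}{\mathrm dt}\int\psi_i\d\gamma_t=-\int_{O_i}\chi'(u_*-c_i)\,\nabla u_*\cdot\nabla u_{\gamma_t}\d\gamma_t\ge0 .
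\]
Hence $\gamma_T(O_i)\ge\int\psi_i\d\mu_0\ge\frac15-o(1)$ for all $i$. Here and below, $o(1)$ tends to zero with $\delta$, uniformly in $\mu_0$, $\nu$ and $T$. So each $O_i$ has mass $\frac15+o(1)$, and the complement of their union has mass $o(1)$. Since $u_*\ge c_i$ on $O_i$ and $|u_*|\le W_1(\mu_*,\nu_*)$ everywhere, we get
\[
\int u_*\d(\gamma_T-\mu_*)\ge-o(1).
\]

3. The triangle inequality and $\F(\gamma_T)\le\F(\mu_0)$ give $\MMD(\gamma_T,\nu_*)\le\MMD(\mu_*,\nu_*)+3\delta$. Expanding the square, we find
\[
\rho^2=\MMD^2(\gamma_T,\nu_*)-\MMD^2(\mu_*,\nu_*)-\int u_*\d(\gamma_T-\mu_*)\le o(1).
\]
For small $\delta$, this is a contradiction.

For the last assertion, take $\rho<\frac12\MMD(\mu_*,\nu_*)$. Then $\MMD(\nu,\mu_*)>\rho$, and the claim follows from the triangle inequality and the lower semicontinuity of $\MMD$.
\end{proof}

\begin{remark}
By the conditional convergence theorem of \cite{RSW}, the uniform-in-time bounds assumed there must fail along these smooth flows. Theorem~\ref{thm:trap} also applies to the particle flows of \cite{RSW} with the same target, as soon as the initial empirical measure is close to $\mu_*$. So increasing the number of particles does not remove the obstruction.
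\end{remark}

\begin{remark}
For the negative distance kernel, convergence from smooth data thus holds for $d\le2$ and can fail for $d\ge9$. The dimensions $3\le d\le8$ remain open. There, the proof of Theorem~\ref{thm:conv} breaks down by Remark~\ref{rem:sharp}. The construction above uses two directions normal to the spheres, and spheres of dimension seven, so that the first singular term in \eqref{eq:expand} has order eight. Convergence in the plane for targets of infinite Riesz energy is open as well.
\end{remark}

\appendix
\section{Additional Material}

\subsection{Supplement to Section~\ref{sec:flows}}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
1. Let $K_\eps\coloneqq K*G_{2\eps}$ for $0<\eps\le1$. Its derivatives of order at least two are bounded. Moreover, $K_\eps\to K$ uniformly, and $\nabla K_\eps\to\nabla K$ locally uniformly outside the origin. By Picard iteration in $L^2(\mu_0)$, equation \eqref{eq:flow} with $K_\eps$ in place of $K$ has a solution $\gamma_t^\eps=(X_t)_\#\mu_0$. Here $X_t$ is the flow of diffeomorphisms generated by $-\nabla u_t^\eps$, where $u_t^\eps\coloneqq K_\eps*(\gamma_t^\eps-\nu)$.

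The corresponding functional is $\F^\eps(\mu)\coloneqq\MMD^2(\mu*G_\eps,\nu*G_\eps)\le\F(\mu)$, and the chain rule gives $\frac{\mathrm d}{\mathrm dt}\F^\eps(\gamma_t^\eps)=-\int|\nabla u_t^\eps|^2\d\gamma_t^\eps$. By a change of variables, $\Ent(\gamma_t^\eps)=\Ent(\mu_0)-\int\log\det DX_t\d\mu_0$. Liouville's formula and $\I(\nu*G_\eps)\le\I(\nu)$ then give, as in \eqref{eq:formal},
\begin{equation}\label{eq:Heps}
\frac{\mathrm d}{\mathrm dt}\Ent(\gamma_t^\eps)=\int\Delta u_t^\eps\d\gamma_t^\eps\le\frac\kappa2\big(\I(\nu)-\I(\gamma_t^\eps*G_\eps)\big).
\end{equation}

2. The curves $\gamma^\eps$ satisfy \eqref{eq:holder}. By the Arzel\`a--Ascoli theorem, a subsequence converges at every time, in $W_r$ for all $1\le r<2$, to a narrowly continuous curve $\gamma$ in $\Pt$. In particular, $\F^\eps(\gamma_t^\eps)\to\F(\gamma_t)$. The entropy is narrowly lsc on sets with bounded second moments. So \eqref{eq:Heps} and Fatou's lemma yield \eqref{eq:H}, and $\gamma_t$ has no atoms.

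By \eqref{eq:entlow} and \eqref{eq:Heps}, $\int_0^T\I(\gamma_t^\eps*G_\eps)\d t$ is bounded for each $T$. Jensen's inequality gives
\[
|\nabla K_\eps(z)|^2\le C\big(1+|z|^2+(|\cdot|^{-\alpha}*G_{2\eps})(z)\big).
\]
Hence $\nabla K_\eps(x-y)$ is bounded in $L^2$ with respect to $\d\gamma_t^\eps(x)\d(\gamma_t^\eps+\nu)(y)\d t$ on $[0,T]$. Lemma~\ref{lem:limit} now shows that
\[
\iint\varphi\cdot\nabla u_t^\eps\d\gamma_t^\eps\d t\to\iint\varphi\cdot\nabla u_{\gamma_t}\d\gamma_t\d t,\qquad\varphi\in C_c((0,\infty)\times\R^d;\R^d).
\]
Thus $\gamma$ solves \eqref{eq:flow}. The duality argument from Lemma~\ref{lem:compact} gives \eqref{eq:E}.

3. Let $\gamma$ be an $L^p$ solution. Then $\Ent(\mu_0)<\infty$, and \eqref{eq:E} holds with equality. Since the velocity is Lipschitz, $\gamma_t$ is the image of $\mu_0$ under a bi-Lipschitz flow. So it is bounded in $L^p$ on bounded time intervals. The condition on $p$ means that $|z|^{-\alpha}$ is locally in the dual Lebesgue space. Hence $U^\nu$ and $D^2u_{\gamma_t}$ are bounded and continuous. In particular, $\I(\nu)<\infty$, and the derivation of \eqref{eq:Heps} applies with $\eps=0$. This gives \eqref{eq:H}.
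\end{proof}

\subsection{Supplement to Section~\ref{sec:crit}}

\begin{proof}[Proof of the first assertion of Lemma~\ref{lem:dom}]
By Egorov's theorem, $m$ is exhausted by compact sets $A$ on which $U^m\le U^\lambda$ and $\int_{|x-y|<r}|x-y|^{-\alpha}\d m(y)\to0$ uniformly as $r\downarrow0$. By monotone convergence, it suffices to show that $f\coloneqq U^{m|_A}-U^\lambda\le0$ a.e.

If $x'$ is a point of $A$ nearest to $x$, then $|x'-y|\le2|x-y|$ for all $y\in A$. So, for $m|_A$, the above convergence is uniform on all of $\R^d$, and $U^{m|_A}$ is continuous. Hence $f$ is upper semicontinuous, and $f\le0$ on $A$.

Suppose that $f>2a>0$ at some Lebesgue point. Let $f_\eps\coloneqq f*\phi_\eps$ with a mollifier $\phi_\eps$ supported in the ball of radius $\eps$. This function is smooth and vanishes at infinity. For small $\eps$, it attains a maximum larger than $a$ at some point $x_\eps$. Since $f<a$ in a neighborhood of $A$, we have $\operatorname{dist}(x_\eps,A)>\eps$ for small $\eps$. Therefore
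\[
(-\Delta)^{\sigma/2}f_\eps(x_\eps)=c\,\big((m|_A-\lambda)*\phi_\eps\big)(x_\eps)\le0 .
\]
On the other hand, the left-hand side equals $c\int(f_\eps(x_\eps)-f_\eps(y))|x_\eps-y|^{-d-\sigma}\d y>0$. This is a contradiction.
\end{proof}

\end{document}
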